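\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\title{Optimal Stable Determination of Lipschitz Electromagnetic
Coefficients by Boundary Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\curl}{\nabla\!\times\!}
\newcommand{\bou}{\partial\Omega}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sm}{\mathsf{m}}
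\newcommand{\avg}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}

\begin{document}
\maketitle

\begin{abstract}
We prove that Lipschitz coefficients of the time-harmonic Maxwell equations in a
Lipschitz domain depend on the boundary measurements with a logarithmic modulus
of continuity, and we find the best power of the logarithm. The coefficients are
not assumed to be known, or stably determined, on the boundary.
\end{abstract}

\section*{Introduction}

Consider an isotropic body occupying a bounded Lipschitz domain
$\Omega\subset\R^3$, with permeability $\mu$, permittivity $\varepsilon$ and
conductivity $\sigma$. Fix a frequency $\omega>0$ and set
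$\gamma=\varepsilon+i\sigma/\omega$. The electric and magnetic fields in the body satisfy
\begin{equation}\label{ME}
\curl E-i\omega\mu H=0,\qquad \curl H+i\omega\gamma E=0 .
\end{equation}
Since $\omega$ may be resonant, we follow Caro \cite{C} and take as measurements
the \emph{Cauchy data set} $C(\mu,\gamma)\subset TH(\bou)^2$. It consists of the
pairs $(N\times E,N\times H)$, where $E,H\in H(\Omega;\mathrm{curl})$ solve
\eqref{ME} and $N$ is the outer unit normal. The spaces are recalled in
Subsection~\ref{sec:spaces}.

\begin{definition}
The distance between the Cauchy data sets $C_j=C(\mu_j,\gamma_j)$, $j=1,2$, is
\[
\delta=\delta(C_1,C_2)=\max_{j\ne l}\ \sup_{F\in C_l,\ \|F\|=1}\dist(F,C_j).
\]
\end{definition}

The distance $\delta_C$ of \cite{C} is defined in the same way, but normalizes
only the first component of $F$. One has $\delta\le\delta_C$ (see the remark after
Proposition~\ref{pr:boundary}). If the admittance maps
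$\Lambda_j:N\times E\mapsto N\times H$ exist, then also
$\delta_C\le\|\Lambda_1-\Lambda_2\|$. Our estimates therefore hold with any of
these three quantities.

\begin{definition}
Given $M\ge1$, a pair $\mu,\gamma$ of complex-valued functions is \emph{admissible} if
\[
\|\mu\|_{C^{0,1}(\overline\Omega)}+\|\gamma\|_{C^{0,1}(\overline\Omega)}\le M,
\qquad \operatorname{Re}\mu\ge M^{-1},\qquad \operatorname{Re}\gamma\ge M^{-1}.
\]
\end{definition}

\begin{theorem}\label{th:main}
Let $m>0$. There is a constant $C=C(\Omega,\omega,M,m)$ with the following property.
If $\mu_1,\gamma_1$ and $\mu_2,\gamma_2$ are admissible pairs and
$w=(\gamma_1-\gamma_2,\mu_1-\mu_2)$ belongs to $H^m(\Omega)$, then
\begin{equation}\label{es:main}
\|w\|_{L^2(\Omega)}\le C\big(T^{-m}\|w\|_{H^m(\Omega)}+e^{CT}\delta\big)
\qquad\text{for all }T\ge1 .
\end{equation}
Moreover, $\|w\|_{L^\infty(\bou)}\le C\delta$.
\end{theorem}

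\begin{corollary}\label{co:log}
Any two admissible pairs with $\delta\le1/2$ satisfy
\[
\|\gamma_1-\gamma_2\|_{L^2(\Omega)}+\|\mu_1-\mu_2\|_{L^2(\Omega)}\le C\,|\log\delta|^{-1}.
\]
If in addition $\|w\|_{H^m(\Omega)}\le M$, then for $0\le s<m$
\[
\|\gamma_1-\gamma_2\|_{H^s(\Omega)}+\|\mu_1-\mu_2\|_{H^s(\Omega)}\le C\,|\log\delta|^{-(m-s)}.
\]
The constants depend only on $\Omega,\omega,M$ and, in the second estimate, on $m,s$.
\end{corollary}

These exponents are the best possible in every domain and at every frequency.

\begin{theorem}\label{th:optimal}
Let $M\ge3$ and $m\ge1$. Put $\mu=1$ and $\gamma_0=1+i$. There are smooth admissible
pairs $\mu,\gamma_n$, with $\gamma_n=\gamma_0$ near $\bou$ and
$\|\gamma_n-\gamma_0\|_{H^m(\Omega)}\le1$, such that
$\delta_n=\delta(C(\mu,\gamma_n),C(\mu,\gamma_0))$ is positive, tends to zero, and
\[
\|\gamma_n-\gamma_0\|_{H^s(\Omega)}\ge c_s\,|\log\delta_n|^{-(m-s)}
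\qquad(0\le s<m,\ n\text{ large})
\]
with $c_s>0$. The same holds with $\delta_C$, or with the norm of the difference of the
admittance maps, in place of $\delta$.
\end{theorem}

The case $m=1$ shows that the first estimate of the corollary is optimal. The
examples are conducting media; we do not claim optimality within the subclass $\sigma=0$.

The inverse problem was posed in \cite{SIC}, and uniqueness was proved in
\cite{OPS,OS}. The regularity was lowered to $C^1$ by Caro and Zhou \cite{CZ}, and to
Lipschitz by Pichler \cite{P}, who assumes that the two pairs agree on $\bou$.
Boundary determination at low regularity is studied in \cite{CLLZ}. These are
uniqueness results and give no interior modulus of continuity.

The closest stability result is that of Caro \cite{C}. He takes coefficients bounded in
$W^{2,\infty}\cap H^{2+s}$, with $0<s<1/2$, and \emph{assumes} that their values and gradients on
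$\bou$ depend on the data with some modulus $B$. His conclusion is
$\|w\|_{H^1}\le C|\log B(\delta_C)|^{-\lambda}$ for some $\lambda<2s/3$. For that class
Corollary~\ref{co:log} gives $\|w\|_{H^1}\le C|\log\delta_C|^{-(1+s)}$, with no
hypothesis on the boundary. It also applies to all Lipschitz coefficients, the
largest class in which we know uniqueness to have been proved. Other stability results
for \eqref{ME} concern local data \cite{C2}, constant permeability \cite{Ha,WH}, or
the dependence on the frequency \cite{ILW}, and all require smoother coefficients.

For the conductivity equation, logarithmic stability is due to Alessandrini
\cite{A}, and was extended to $C^{1,\epsilon}$ conductivities in \cite{CGR}. Exponents
that grow with the smoothness were obtained for the Schr\"odinger equation in
\cite{N,IN}. Uniqueness for Lipschitz and rougher conductivities was proved in
\cite{HT,Hb,CR}, and recently in \cite{CJLT} for $W^{1,n}$ and in \cite{L} for a
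range of H\"older classes.

We use several ideas from these works. The special solutions are those of
Sylvester and Uhlmann \cite{SU}, and our potentials are a variant of those in
\cite{OS}. Averaging over the parameters of the solutions comes from Haberman and
Tataru \cite{HT,Hb}. Chen, Jiang, Liu and Tao \cite{CJLT} treat all the exponentials
attached to a characteristic sphere as a single operator, and average its Schatten norms.
Liu \cite{L} also averages these norms over the radius, and makes the Liouville change
with a smoothed coefficient while keeping the rough remainder in the equation. We do all
of this as well. The boundary estimate uses singular solutions as in \cite{A2}, the use of a
Carleman estimate to separate the coefficients follows \cite{C}, and
Theorem~\ref{th:optimal} adapts a complex-valued example of Mandache \cite{Ma} (see
also \cite{Is}).

The new point is the following. For Lipschitz coefficients the errors in the usual
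argument tend to zero with no uniform rate. We show instead that, with the large parameter of
size $\tau$, the error over all frequencies $|k|\le\tau$ is a \emph{small multiple of
the unknown difference itself}, in a suitable norm. This holds for all dyadic $\tau$
with a bounded number of exceptions. The resulting recursion in $\tau$ bounds the
whole difference by its part above frequency $T$.

Section~\ref{sec:prelim} fixes the notation and reduces \eqref{ME} to a Schr\"odinger-type
system. Section~\ref{sec:log} proves Theorem~\ref{th:main} and its corollary, and
Section~\ref{sec:optimal} proves Theorem~\ref{th:optimal}. Three auxiliary facts are
proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Spaces and notation}\label{sec:spaces}

The space $H(\Omega;\mathrm{curl})$ consists of the $L^2$ fields with curl in $L^2$.
Its image under $E\mapsto N\times E$ is $TH(\bou)$, which carries the quotient norm.
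We use two standard facts about Lipschitz domains (see \cite{JK}): extension by zero
is bounded from $H^s(\Omega)$ to $H^s(\R^3)$ for $0\le s<1/2$, and
\begin{equation}\label{es:interp}
\|f\|_{H^s(\Omega)}\le C\|f\|_{L^2(\Omega)}^{1-s/m}\|f\|_{H^m(\Omega)}^{s/m},\qquad 0\le s\le m .
\end{equation}

Dot products are bilinear, $\hat f(k)=\int e^{-ik\cdot x}f\,dx$, and
$\langle k\rangle=(1+|k|^2)^{1/2}$. A norm without subscript is the $L^2(\R^3)$ norm of a function or the norm
of an operator, and $\|\cdot\|_\HS$ is the Hilbert--Schmidt norm. The letters
$\tau,\lambda,\nu,L$ denote dyadic numbers $1,2,4,\dots$, and $\iota$ denotes a multi-index.
Let $P_1$ be the Fourier projection onto $|k|\le1$ and, for $\lambda\ge2$, let $P_\lambda$ be
the one onto $\lambda/2<|k|\le\lambda$. We define $P_{\le\tau}$ and $P_{>\tau}$
accordingly. Unless stated otherwise, the constants $C,c$ and those implicit in
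$\lesssim$, $\approx$ and $O(\cdot)$ depend only on $\Omega,\omega,M$.

\subsection{Maxwell's equations as a Schr\"odinger system}\label{sec:potentials}

Here the two pairs $\mu_j,\gamma_j$ are defined on $\R^3$, with Lipschitz norms
$\lesssim1$ and real parts $\gtrsim1$. They equal $1$ outside a ball whose
$2$-neighbourhood lies in a fixed ball $B\supset\overline\Omega$. Put
\[
\alpha_j=\tfrac12\log\gamma_j,\qquad \beta_j=\tfrac12\log\mu_j .
\]
Fix an even $J\in C_c^\infty(\{|x|<1\})$ with integral one. Given $\tau$, write
$f^\flat=\tau^3J(\tau\,\cdot)*f$ and $f^\sharp=f-f^\flat$. For
$f\in\{\alpha_1,\alpha_2,\beta_1,\beta_2\}$,
\begin{equation}\label{es:moll}
|\nabla f^\flat|+|\nabla f^\sharp|+\tau|f^\sharp|+\tau^{-1}|\nabla^2f^\flat|\lesssim1 ,
\end{equation}
and for every $f$ we have $|\widehat{f^\sharp}|\lesssim\min(1,|k|/\tau)^2|\hat f|$.

Omit the index $j$ for the moment, and set $a=\nabla\alpha^\flat$,
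$b=\nabla\beta^\flat$, $\kappa=\omega e^{\alpha^\flat+\beta^\flat}$. For
$Z=(u,A)$ with values in $\C\times\C^3$ define
\[
\se(Z)=(\nabla-a)u+i\kappa A,\qquad \sh(Z)=(\nabla+b)\times A,\qquad
\sg(Z)=(\nabla-b)\cdot A+i\kappa u ,
\]
and the fields
\[
E=e^{-\alpha^\flat}\se(Z)=\nabla(e^{-\alpha^\flat}u)+i\omega e^{\beta^\flat}A,\qquad
H=\mu^{-1}e^{\beta^\flat}\sh(Z)=\mu^{-1}\curl(e^{\beta^\flat}A).
\]
The first equation in \eqref{ME} holds automatically. For $Z,Z'\in H^1_{\rm loc}$,
one of them compactly supported, consider the symmetric form
\[
\cB(Z,Z')=\int\gamma E\cdot E'+\mu H\cdot H'+\sg\,\sg'
=\int e^{2\alpha^\sharp}\se\cdot\se'+e^{-2\beta^\sharp}\sh\cdot\sh'+\sg\,\sg' ,
\]
where primes refer to $Z'$. We call $Z\in H^2_{\rm loc}(\R^3)$ a \emph{solution} if
$\cB(Z,Z')=0$ for all compactly supported $Z'\in H^1$.

\begin{lemma}\label{le:potentials}
Let $q=b\cdot b-\nabla\cdot b-\kappa^2+\omega^2$ and
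\[
Q=\begin{pmatrix}\nabla\cdot a+a\cdot a-\kappa^2+\omega^2&-2i\kappa(a+b)^t\\
-2i\kappa(a+b)&qI_3+2\nabla^2\beta^\flat\end{pmatrix}.
\]
\begin{itemize}
\item[(i)] $\cB(Z,Z')=\int(\nabla Z:\nabla Z'-\omega^2Z\cdot Z')+\cV(Z,Z')$, where
\[
\cV(Z,Z')=\int Z\cdot QZ'+(e^{2\alpha^\sharp}-1)\,\se\cdot\se'+(e^{-2\beta^\sharp}-1)\,\sh\cdot\sh' .
\]
\item[(ii)] If $Z$ is a solution, then $(-\Delta-\omega^2+q)\sg(Z)=0$. If moreover
$\sg(Z)=0$, then $E,H$ solve \eqref{ME} in $\R^3$.
\item[(iii)] If $Z_j$ is a solution for the $j$-th pair with $\sg_j(Z_j)=0$, $j=1,2$, then
\[
(\cV_1-\cV_2)(Z_1,Z_2)=\int_{\R^3}(\gamma_1-\gamma_2)E_1\cdot E_2-(\mu_1-\mu_2)H_1\cdot H_2 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $\int\curl A\cdot\curl A'+(\nabla\cdot A)(\nabla\cdot A')=\int\nabla A:\nabla A'$.
The terms of $\se\cdot\se'+\sh\cdot\sh'+\sg\sg'$ without derivatives of $Z,Z'$, apart from those mixing $u$ and $A$,
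are $(a\cdot a-\kappa^2)uu'+(b\cdot b-\kappa^2)A\cdot A'$. The remaining terms are $\nabla u\cdot\nabla u'$ and
\[
-a\cdot\nabla(uu')+b\cdot\nabla(A\cdot A')-\sum_{i,l}b_i\partial_l(A_iA'_l+A'_iA_l)
+i\kappa(\nabla-a-b)\cdot(uA'+u'A).
\]
Integrate the last expression by parts and use $\nabla\kappa=\kappa(a+b)$.

(ii) For a test function $f$, the choice $Z'=(-i\kappa f,(\nabla+b)f)$ gives $E'=H'=0$ and
$\sg'=(\Delta+\omega^2-q)f$. This proves the first claim. For a test field $F$, the choice
$Z'=(0,e^{-\beta^\flat}F)$ gives $E'=i\omega F$ and $\mu H'=\curl F$. When $\sg(Z)=0$, this yields the second
equation in \eqref{ME}.

(iii) Take $\chi\in C_c^\infty$ equal to $1$ on $B$. Since
$\cB_1(Z_1,\chi Z_2)=\cB_2(\chi Z_1,Z_2)=0$, the left side equals
$\cB_2(\chi Z_1,Z_2)-\cB_2(Z_1,\chi Z_2)$. Only the terms containing $\nabla\chi$
survive. They live where all coefficients are $1$, and they add up to
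\[
\int u_1\nabla\chi\cdot E_2+(\nabla\chi\times A_1)\cdot H_2
-u_2\nabla\chi\cdot E_1-(\nabla\chi\times A_2)\cdot H_1 .
\]
In that region $E_j=\nabla u_j+i\omega A_j$ and $\curl H_j=-i\omega E_j$. An integration by parts turns the
integral into $(i\omega)^{-1}\int\nabla\chi\cdot(E_1\times H_2-E_2\times H_1)$. Finally, by \eqref{ME},
\begin{equation}\label{id:div}
\nabla\cdot(E_1\times H_2-E_2\times H_1)
=-i\omega\big[(\gamma_1-\gamma_2)E_1\cdot E_2-(\mu_1-\mu_2)H_1\cdot H_2\big]. \qedhere
\end{equation}
\end{proof}

Write $\DD Z=((\tau^{-1}\partial)^\iota Z)_{|\iota|\le1}$ and
$\DD^2Z=((\tau^{-1}\partial)^\iota Z)_{|\iota|\le2}$. The coefficients of $\cV$ are
Lipschitz, so the equation for $Z$ can be put in the form
\begin{equation}\label{eq:schr}
(-\Delta-\omega^2)Z+\tau V\DD^2Z=0
\end{equation}
with a matrix function $V$ supported in $B$. The equation for $\sg(Z)$ has the same
form, with $\tau^{-1}q$ as the only nonzero entry. The two pairs thus produce four
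matrices $V$, which we call the \emph{perturbations}. Their size is measured by
\[
\varepsilon_\tau^2=\frac1\tau+\sum_{f\in\{\alpha_1,\alpha_2,\beta_1,\beta_2\}}
\int|k|^2|\hat f|^2\min\Big(\frac{|k|}\tau,\frac\tau{|k|}\Big)dk .
\]
For these four functions $f$, Plancherel's theorem gives
\begin{equation}\label{es:eps}
\sum_\tau\varepsilon_\tau^2\lesssim1,\qquad \tau\|f^\sharp\|\lesssim\varepsilon_\tau .
\end{equation}

\begin{lemma}\label{le:V}
Each perturbation satisfies $\|V\|_{L^\infty}\lesssim1$ and
$\int_{|k|\le6\tau}|\hat V|^2\tau\langle k\rangle^{-1}dk\lesssim\varepsilon_\tau^2$.
Moreover,
\begin{equation}\label{id:V}
V=\tau^{-1}\Big(U_0+\sum_{i=1}^3\partial_iU_i\Big),\qquad
\|U_i\|_{L^\infty}\lesssim1,\quad\operatorname{supp}U_i\subset B .
\end{equation}
\end{lemma}

\begin{proof}
Expand the operator associated with $\cV$ and use \eqref{es:moll}. This gives $V=V'+V''$, where
$|V''|\lesssim\tau^{-1}$ and the entries of $V'$ are constant linear combinations of
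$\tau^{-1}\partial_i\partial_lf^\flat$, $\partial_if^\sharp$ and $\tau f^\sharp$, with $f$ as above.
The first bound follows. So does the second, since for $|k|\le6\tau$ the Fourier
transforms of these three functions are $O(\tau^{-1}|k|^2|\hat f|)$.
The representation \eqref{id:V} is clear except for $\tau f^\sharp$. For this term,
Taylor's formula and the evenness of $J$ give
\[
\tau f^\sharp(x)=-\tau^{-1}\sum_{i,l}\partial_i\int\!\!\int_0^1(1-s)J(y)\,y_iy_l\,
(\partial_lf)(x-sy/\tau)\,ds\,dy . \qedhere
\]
\end{proof}

\section{The sharp log-type estimate}\label{sec:log}

We first relate the coefficients to the data and estimate them on the boundary. This
moves the problem to $\R^3$. We then construct special solutions, estimate their
remainders, and run the recursion over scales.

\begin{lemma}\label{le:integral}
Let $\mathbf u_j=(E_j,H_j)\in H(\Omega;\mathrm{curl})^2$ solve \eqref{ME} for admissible
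pairs $\mu_j,\gamma_j$. Then
\[
\Big|\int_\Omega(\gamma_1-\gamma_2)E_1\cdot E_2-(\mu_1-\mu_2)H_1\cdot H_2\Big|
\lesssim\delta\,\|\mathbf u_1\|_{L^2(\Omega)}\|\mathbf u_2\|_{L^2(\Omega)} .
\]
\end{lemma}

\begin{proof}
The bilinear form $\int_\Omega\nabla\cdot(E\times H'-E'\times H)$ is bounded on
$H(\Omega;\mathrm{curl})^2$ and depends only on tangential traces. By \eqref{id:div}
it vanishes on $C_2\times C_2$. Its value at $(\mathbf u_1,\mathbf u_2)$ is therefore
unchanged if we subtract any element of $C_2$ from the trace of $\mathbf u_1$. So this value is
at most $C\delta$ times the product of the $H(\Omega;\mathrm{curl})$ norms. For solutions of \eqref{ME}
those norms are comparable to the $L^2$ norms. Apply \eqref{id:div} once more.
\end{proof}

\begin{proposition}\label{pr:boundary}
Admissible pairs satisfy $\|w\|_{L^\infty(\bou)}\lesssim\delta$.
\end{proposition}

\begin{proof}
Fix $x_0\in\bou$. By the exterior cone property there are points $y=y(h)$, for small $h>0$, such that
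$|x-y|$ is comparable to $|x-x_0|+h$ for $x\in\Omega$. In this proof the $O$-terms may depend on $x_0$
and on the two pairs, but not on $h$. Put
\[
E^0=\nabla\partial_1|x-y|^{-1},\qquad H^0_j=-i\omega\gamma_j(x_0)\,\curl\big(|x-y|^{-1}e_1\big).
\]
The field $E^0$ is real and $|E^0|\approx|x-y|^{-3}$, so $\|E^0\|_{L^2(\Omega)}^2$ is
comparable to $h^{-3}$. Also $\curl E^0=0$ and $\curl H_j^0=-i\omega\gamma_j(x_0)E^0$ in $\Omega$. Thus
$(E^0,H^0_j)$ solves \eqref{ME} for the $j$-th pair up to an error $O(|x-y|^{-2})$, whose
$L^2(\Omega)$ norm is $O(h^{-1/2})$. By Lemma~\ref{le:closed} there are exact solutions with
\[
\|E_j-E^0\|_{L^2(\Omega)}+\|H_j\|_{L^2(\Omega)}=O(h^{-1/2}).
\]
Lemma~\ref{le:integral} now gives
\[
|\gamma_1(x_0)-\gamma_2(x_0)|\,\|E^0\|^2_{L^2(\Omega)}\le C\delta\,\|E^0\|^2_{L^2(\Omega)}+O(h^{-2}),
\]
with $C$ the constant of that lemma. Let $h\to0$. The estimate for $\mu_1-\mu_2$ follows from the
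symmetry $(E,H,\gamma,\mu)\mapsto(H,-E,\mu,\gamma)$ of \eqref{ME}.
\end{proof}

\noindent\textbf{Remark.} A solution with $N\times E=0$ satisfies
$\int_\Omega\mu|H|^2=\int_\Omega\bar\gamma|E|^2$. The solutions just constructed therefore have
$N\times E\neq0$ for small $h$. Hence the elements of $C_j$ with nonzero first component
are dense in $C_j$, which gives $\delta\le\delta_C$.
\medskip

Estimate \eqref{es:main} is trivial if $\delta$ exceeds a fixed constant, so we assume
that $\delta$ is small. Extend $\mu_1,\gamma_1$ to $\R^3$ as required in
Subsection~\ref{sec:potentials}. Extend $w$ to a Lipschitz function, truncate its real
and imaginary parts outside $\Omega$ at the levels $\pm\|w\|_{L^\infty(\bou)}$, and multiply by a cutoff
equal to $1$ on $\Omega$. Subtracting this from $(\gamma_1,\mu_1)$ extends the second pair. Both extended
pairs satisfy the assumptions of Subsection~\ref{sec:potentials}, and
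\begin{equation}\label{es:outside}
|w|\lesssim\delta\quad\text{in }\R^3\setminus\Omega .
\end{equation}
Set $\cW=\cV_1-\cV_2$. By \eqref{es:outside}, Lemma~\ref{le:integral} and
Lemma~\ref{le:potentials}, solutions $Z_j$ with $\sg_j(Z_j)=0$ satisfy
\begin{equation}\label{es:data}
|\cW(Z_1,Z_2)|\lesssim\delta\,\|(E_1,H_1)\|_{L^2(B)}\|(E_2,H_2)\|_{L^2(B)} .
\end{equation}

We call $\tau$ \emph{good} if $\varepsilon_\tau\le\varepsilon_*$. The constant
$\varepsilon_*=\varepsilon_*(\Omega,\omega,M)\le1$ will be taken small, and the implicit constants do
not depend on it up to the end of the proof of Proposition~\ref{pr:onescale}. Good scales are large, because
$\varepsilon_\tau^2\ge1/\tau$. By \eqref{es:eps}, at most $C\varepsilon_*^{-2}$ scales are not good.

\subsection{Construction of special solutions}

Fix a good $\tau$. For $\theta\in S^2$ and $r\in[\tau,2\tau]$ put
\[
\varrho=(r^2-\omega^2)^{1/2},\qquad \Sigma=\{\xi\in\theta^\perp:|\xi|=r\},\qquad
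\Sigma_\nu=\{\xi:\dist(\xi,\Sigma)\le\nu\}.
\]
Let $\Pi_\nu$ be the Fourier projection onto $\Sigma_\nu$. From now on $\sigma$ denotes arc
length on $\Sigma$. To $\xi,\eta\in\Sigma$ we associate
\[
\zeta_1=\varrho\theta+i\eta,\qquad \zeta_2=-\varrho\theta-i\xi,\qquad k=\xi-\eta ,
\]
so that $\zeta_j\cdot\zeta_j=-\omega^2$ and $\zeta_1+\zeta_2=-ik$. We describe the
construction for the first pair. For the second, replace $(\theta,\eta)$ by $(-\theta,-\xi)$.

Conjugation by $e^{\varrho\theta\cdot x}$ turns $\DD,\DD^2$ into operators
$\tilde\DD,\tilde\DD^2$, and turns $-\Delta-\omega^2$ into $p(D)$, where
\[
p(\xi)=|\xi|^2-r^2-2i\varrho\,\theta\cdot\xi .
\]
Let $G$ be the inverse Fourier transform of $1/p$, and fix $\chi_0\in C_c^\infty$
equal to $1$ on $B-B$. Define Fourier multipliers by
\[
\Gamma S=\tau\tilde\DD^2\big((\chi_0G)*S\big),\qquad \Gamma'S=\tau\tilde\DD\big((\chi_0G)*S\big).
\]
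With $d(\xi)=1+\dist(\xi,\Sigma)$, Lemma~\ref{le:faddeev} shows that their symbols satisfy
\begin{equation}\label{es:Gamma}
|\Gamma|\lesssim d^{-1}+\tau^{-1},\qquad |\partial^\iota\Gamma'|\lesssim d^{-1-|\iota|}\quad(|\iota|\le2).
\end{equation}
Define matrices $\sF(\eta),\sF'(\eta)$ by $\sF(\eta)z=\tilde\DD^2(ze^{i\eta\cdot x})$ and
$\sF'(\eta)z=\tilde\DD(ze^{i\eta\cdot x})$, for $z\in\C^4$. Each is $e^{i\eta\cdot x}$ times a bounded
function of $\eta$. We identify a matrix function of $(\eta,x)$, such as $\sF$, with the operator
$g\mapsto\int_\Sigma\sF(\eta)g(\eta)\,d\sigma(\eta)$ on $L^2(\Sigma)$. For a fixed
$\chi\in C_c^\infty$ equal to $1$ on $B$, Schur's test for the kernel $\hat\chi(\xi-\eta)$ gives
\begin{equation}\label{es:herglotz}
\|\chi\sF\|\lesssim1,\qquad\|(I-\Pi_L)\chi\sF\|\lesssim L^{-1}.
\end{equation}
The same bounds hold for $e^{i\eta\cdot x}$ in place of $\sF(\eta)$. Finally, summing over the four perturbations, put
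\[
h_L=\sum_V\|\Pi_LV\Pi_L\|_\HS,\qquad \cK=\min\Big\{1,\ \min_{L\le\tau}(h_L+L^{-1})\Big\}.
\]

\begin{proposition}\label{pr:cgo}
There are constants $L_0$ and $c_0>0$ with the following property. Call $(\theta,r)$ \emph{regular} if
$h_{L_0}\le c_0$. For regular $(\theta,r)$ and each perturbation, $I+V\Gamma$ has a uniformly bounded
inverse on $L^2(\R^3)$. For $V$ as in \eqref{eq:schr}, set
\[
S=(I+V\Gamma)^{-1}V\sF,\qquad K=-\Gamma'S .
\]
Then $\|S\|\lesssim1$ and $\|K\|\le\|\Gamma S\|\lesssim\cK$. Moreover, if
$\eta\in\Sigma$ and $z=(u^0,A^0)\in\C^4$ satisfies
\begin{equation}\label{eq:polar}
\zeta_1\cdot A^0+i\omega u^0=0 ,
\end{equation}
there is a solution $Z$ with $\sg(Z)=0$ such that, in $B$,
\[
e^{-\varrho\theta\cdot x}\DD Z=(\sF'(\eta)+K(\eta))z .
\]
Its fields satisfy $\|(E,H)\|_{L^2(B)}\lesssim e^{C\tau}|z|$.
\end{proposition}

\begin{proof}
For $L\le\tau$, \eqref{es:Gamma} gives $\|\Gamma\|\lesssim1$ and $\|\Gamma(I-\Pi_L)\|\lesssim L^{-1}$.
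Together with \eqref{es:herglotz} and $V=V\chi$, this implies
\[
\|\Gamma V\Gamma\|+\|\Gamma V\sF\|\lesssim\min(1,h_L+L^{-1}).
\]
So $\|(V\Gamma)^2\|\le1/2$ if $L_0$ is large and $c_0$ is small; note that $L_0\le\tau$ if
$\varepsilon_*$ is small. Then $I+V\Gamma$ and $I+\Gamma V$ have uniformly bounded
inverses. The operator bounds follow, since $\Gamma S=(I+\Gamma V)^{-1}\Gamma V\sF$.

The function $S(\eta)=V(\sF(\eta)-\Gamma S(\eta))$ is supported in $B$, and its $L^2$ norm is $\lesssim1$. Put
\[
Z=e^{\varrho\theta\cdot x}\big(ze^{i\eta\cdot x}-\tau\,G*S(\eta)z\big).
\]
In $B$ we may replace $G$ by $\chi_0G$. Hence $Z$ solves \eqref{eq:schr}, lies in
$H^2_{\rm loc}$ by elliptic regularity, and satisfies the stated formula and bound.

Let $\tilde g=e^{-\varrho\theta\cdot x}\sg(Z)$. The function $\sg(Z)$ differs from
$\nabla\cdot A+i\omega u$ by a compactly supported function, and the latter operator
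annihilates $ze^{\zeta_1\cdot x}$ by \eqref{eq:polar}. Every compactly supported
distribution $f$ equals $G*p(D)f$. Therefore $\tilde g=G*f_0$ with $f_0$ compactly
supported. By Lemma~\ref{le:potentials}(ii), $f_0=p(D)\tilde g=-q\tilde g$. So $f_0$
belongs to $L^2$, is supported in $B$, and satisfies $(I+V\Gamma)f_0=0$, where $V$ is now the
scalar perturbation. Hence $f_0=0$ and $\sg(Z)=0$.
\end{proof}

Write $\cW(Z,Z')=\int\DD Z'\cdot W\DD Z$, with $W$ a bounded matrix function supported in $B$.
Let $Z_1,Z_2$ be the solutions above for the two pairs, and let $Z_j^0=z_je^{\zeta_j\cdot x}$. The real
exponentials cancel in the product, and
\[
\cW(Z_1,Z_2)-\cW(Z_1^0,Z_2^0)=z_2\cdot\cR[W](\xi,\eta)z_1,
\]
where
\[
\cR[W](\xi,\eta)=\int\Big(\sF_2'(\xi)^tWK_1(\eta)+K_2(\xi)^tW\sF_1'(\eta)+K_2(\xi)^tWK_1(\eta)\Big)dx .
\]
Thus \eqref{es:data} gives, for regular $(\theta,r)$ and bounded $z_j$ satisfying
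\eqref{eq:polar} with $\zeta_j$,
\begin{equation}\label{es:free}
|\cW(Z_1^0,Z_2^0)|\lesssim|\cR[W](\xi,\eta)|+e^{C\tau}\delta .
\end{equation}
By \eqref{es:Gamma}, $K_1(\eta)$ and $K_2(\xi)$ belong to $H^1\subset L^4$. Hence $\cR[W](\xi,\eta)$ is defined and
continuous for $W\in L^2(\R^3)$, and the dyadic expansions of $W$ and $K_j$ used below
converge for each $(\xi,\eta)$.

\subsection{Estimates for the remainder}

Fix $t=1/200$. For a kernel $\cR$ on $\Sigma\times\Sigma$ and $s\ge0$ put
\[
[\cR]_s^2=\iint_{|k|\le\tau}\Big(\frac{|k|}\tau\Big)^{2s}|\cR(\xi,\eta)|^2\,d\sigma(\xi)\,d\sigma(\eta).
\]
The map $(\xi,\eta)\mapsto k\in\theta^\perp$ is two-to-one on $0<|k|\le\tau$. Its Jacobian is the sine
of the angle between $\xi$ and $\eta$. So in this region
\begin{equation}\label{id:jac}
d\sigma(\xi)\,d\sigma(\eta)\approx\frac\tau{|k|}\,dk .
\end{equation}
Let $\sigma_0=\sigma$ and, for dyadic $\nu'$, let $d\sigma_{\nu'}=\nu'^{-2}\mathbf 1_{\Sigma_{\nu'}}d\xi$. Define
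\[
\cN_\nu(W)=\frac1\nu\sum_{\nu'\in\{0,1,2,4,\dots,4\nu\}}
\Big(\int\!\!\int_{\Sigma_{4\nu}}|\hat W(\xi-\eta)|^2\,d\eta\,d\sigma_{\nu'}(\xi)\Big)^{1/2}.
\]
For $\nu'\geq1$ the summand is a constant times $\nu'^{-1}\|\Pi_{\nu'}W\Pi_{4\nu}\|_\HS$. We write
\[
W_\lambda=P_\lambda W,\qquad\lambda_*=\min(\lambda,\tau),\qquad y_\lambda=\tau^{1/2}\lambda_*^{-1}\|W_\lambda\| ,
\]
and $\E_r$, $\E_\theta$ denote the uniform averages over $[\tau,2\tau]$ and $S^2$.

\begin{lemma}\label{le:averages}
Let $n(\theta)=(\E_r\,\cN_\nu(W_\lambda)^2)^{1/2}$. Then $n=0$ if $\lambda>8\tau+16\nu$, and
\[
(\E_\theta n^2)^{1/2}\lesssim(1+\log\nu)\,y_\lambda,\qquad
\sup_\theta n\lesssim(1+\log\nu)\,(\lambda_*/\nu)^{1/2}y_\lambda .
\]
For $L\le\tau$, the function $\bar h_L(\theta)=(\E_rh_L^2)^{1/2}$ satisfies
\[
(\E_\theta\bar h_L^2)^{1/2}\lesssim L^2\tau^{-1/2},\qquad\sup_\theta\bar h_L\lesssim L^2\varepsilon_\tau .
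\]
In particular, if $\varepsilon_*$ is small, then for \emph{every} $\theta$ the pair $(\theta,r)$ is regular
for at least half of the $r\in[\tau,2\tau]$.
\end{lemma}

\begin{proof}
We claim that for $0\le\nu'\le\nu$ and $k\in\R^3$,
\begin{equation}\label{es:overlap}
\E_r\int\mathbf 1_{\Sigma_\nu}(\xi-k)\,d\sigma_{\nu'}(\xi)\lesssim
\frac{\nu(\tau+\nu)}{|k|+\nu}\,\mathbf 1_{\{|k\cdot\theta|\le2\nu,\ |k|\le4\tau+2\nu\}} .
\end{equation}
The restrictions on $k$ are clear. If $|k|\le100\nu$, use that $\sigma_{\nu'}$ has mass
$\lesssim\tau+\nu$. Otherwise $\nu<\tau/20$, and the projection $k'$ of $k$ onto
$\theta^\perp$ has length at least $|k|/2$. The projection $\xi'$ of $\xi$ then satisfies
$|\xi'|\le3\tau$ and $\big||\xi'-k'|^2-|\xi'|^2\big|\lesssim\nu\tau$. These conditions do not involve $r$, and
they confine $\xi'$ to a piece of a strip of area $\lesssim\nu\tau^2/|k|$. The projection of
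$\E_r\sigma_{\nu'}$ onto $\theta^\perp$ has density $\lesssim1/\tau$. This proves \eqref{es:overlap}.

It follows that
\[
n(\theta)^2\lesssim\frac{(1+\log\nu)^2(\tau+\nu)}{\nu(\lambda+\nu)}
\int_{|k\cdot\theta|\le8\nu,\ |k|\le4\tau+8\nu}|\hat W_\lambda|^2\,dk .
\]
For fixed $k$, the condition $|k\cdot\theta|\le8\nu$ has probability $\lesssim\nu/(|k|+\nu)$.
The bounds for $n$ follow, because $\lambda_*(\tau+\nu)\le\tau(\lambda+\nu)$ and $\lambda_*\le\lambda+\nu$. In the same way,
\[
\bar h_L(\theta)^2\lesssim L^3\sum_V\int_{|k\cdot\theta|\le2L,\ |k|\le6\tau}|\hat V|^2\frac\tau{|k|+L}\,dk .
\]
By Lemma~\ref{le:V} this is $\lesssim L^3\varepsilon_\tau^2$. Its average in $\theta$ is
$\lesssim L^4\tau\sum_V\|V\|_{H^{-1}}^2$, which is $\lesssim L^4/\tau$ by \eqref{id:V}. The last assertion
is Chebyshev's inequality.
\end{proof}

Choose smooth functions $0\le\chi_\nu\le1$, equal to $1$ on $\Sigma_\nu$ and supported in $\Sigma_{2\nu}$, with
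$|\partial^\iota\chi_\nu|\lesssim\nu^{-|\iota|}$ for $|\iota|\le2$. Put $\phi_1=\chi_1$ and
$\phi_\nu=\chi_\nu-\chi_{\nu/2}$ for $\nu\geq2$. The symbol $\sm=\phi_\nu\Gamma'$ is supported in
$\Sigma_{2\nu}$, and
\begin{equation}\label{es:m}
|\partial^\iota\sm|\lesssim\nu^{-1-|\iota|},\qquad|\iota|\le2 .
\end{equation}
The part of the remainder that is of first order in $V$ is built from the kernels
\[
\cA[W,U](\xi,\eta)=\int e^{-i\xi\cdot x}\,W\,\sm(D)(Ue^{i\eta\cdot x})\,dx
=c\int\hat W(\xi-\xi_1)\,\sm(\xi_1)\,\hat U(\xi_1-\eta)\,d\xi_1 .
\]
The direct bound for $\cA$ has no decay in $\nu$. The next lemma gains such decay from the fact that
$\cA$ varies slowly when $\xi$ and $\eta$ are translated together.

\begin{lemma}\label{le:born}
Let $W\in L^2$, and let $U$ be supported in $B$ with $\|U\|_{L^\infty}\lesssim1$. Then
$\cA=\cA[W,U]$ satisfies
\begin{gather}
\int_\Sigma\int_{\Sigma_{2\nu}}|\cA(\xi,\eta)|^2\,d\xi\,d\sigma(\eta)\lesssim\cN_\nu(W)^2,\label{es:born1}\\
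[\cA]_s\lesssim\nu^{-s}\cN_\nu(W),\qquad0\le s\le1/2 .\label{es:born2}
\end{gather}
\end{lemma}

\begin{proof}
Write $\cN=\cN_\nu(W)$. For $|\iota|\le2$, let $\cA_\iota$ be the kernel obtained by replacing $\sm$
with $\nu^{|\iota|}\partial^\iota\sm$. Up to a constant it is the kernel of
$W(\nu^{|\iota|}\partial^\iota\sm)(D)U$ in Fourier variables. By \eqref{es:m},
\begin{equation}\label{es:Aiota}
\int_{\Sigma_{4\nu}}\int_{\R^3}|\cA_\iota(\xi,\eta)|^2\,d\eta\,d\xi
\lesssim\nu^{-2}\|\Pi_{4\nu}W\Pi_{4\nu}\|_\HS^2\lesssim\nu^2\cN^2 .
\end{equation}
Translating $\xi$ and $\eta$ by $e\in\R^3$ amounts to replacing $\sm$ by $\sm(\cdot+e)$. Hence
$\nu^{|\iota|}\partial_e^\iota[\cA(\xi+e,\eta+e)]=\cA_\iota(\xi+e,\eta+e)$, and Sobolev's inequality in
the ball $|e|\le\nu$ gives
\begin{equation}\label{es:sobolev}
|\cA(\xi,\eta)|^2\lesssim\nu^{-3}\sum_{|\iota|\le2}\int_{|e|\le\nu}|\cA_\iota(\xi+e,\eta+e)|^2\,de .
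\end{equation}
Integrate this over $\Sigma_{2\nu}\times\Sigma$, taking $\xi+e$ and $\eta+e$ as new variables. A ball of
radius $\nu$ meets $\Sigma$ in a set of length $\lesssim\nu$. So \eqref{es:Aiota} bounds the
result by $C\nu^{-3}\cdot\nu\cdot\nu^2\cN^2$, which is \eqref{es:born1}.

For $s=1/2$, \eqref{es:sobolev} and \eqref{id:jac} give
\[
[\cA]_{1/2}^2\lesssim\nu^{-3}\sum_{|\iota|\le2}\int_{\Sigma_\nu}\int_{\theta^\perp}
|\cA_\iota(\xi,\xi-k)|^2\,dk\,d\xi .
\]
For fixed $\xi$, the function $\eta\mapsto\cA_\iota(\xi,\eta)$ is the inverse Fourier
transform of an $L^2$ function supported in $B$, because $U$ is supported there. Its $L^2$ norm on any
plane is therefore bounded by a constant times its $L^2$ norm on $\R^3$. By \eqref{es:Aiota},
$[\cA]_{1/2}^2\lesssim\nu^{-1}\cN^2$.

For $s=0$, factor the operator with kernel $\cA$ through $\Pi_{2\nu}$. The left factor has Hilbert--Schmidt norm
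$\lesssim\nu\cN$, by the term $\nu'=0$ of $\cN$. The right factor has norm
$\lesssim\nu^{-1}$, by \eqref{es:m} and \eqref{es:herglotz}. So $[\cA]_0\lesssim\cN$. H\"older's
inequality gives the intermediate values of $s$.
\end{proof}

\begin{lemma}\label{le:pointwise}
For regular $(\theta,r)$,
\[
[\cR[W]]_t\lesssim\mathcal E:=\sum_{\lambda,\nu}\cN_\nu(W_\lambda)
\min\Big\{\nu\cK,\ \cK+\nu^{-1/2}+\frac{\lambda_*}\tau\,\nu^{-t}\Big\}.
\]
\end{lemma}

\begin{proof}
Put $K_j^\nu=\phi_\nu(D)K_j$, and let $K_j^{\le\nu}$, $K_j^{<\nu}$ be the partial sums. By
Proposition~\ref{pr:cgo} and \eqref{es:m},
\[
\|K_j^\nu\|\lesssim\min(\nu^{-1},\cK),\qquad\|K_j^{\le\nu}\|\lesssim\cK .
\]
The kernel $\cR[W]$ is the sum over $\lambda$ and $\nu$ of the kernels of
\[
(\sF_2'+K_2^{\le\nu})^tW_\lambda K_1^\nu\qquad\text{and}\qquad
(K_2^\nu)^tW_\lambda(\sF_1'+K_1^{<\nu}).
\]
Transposition and the symmetry $\Sigma=-\Sigma$ reduce the second expression to the form of the first, so we treat only
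the first. Write $\cN=\cN_\nu(W_\lambda)$. Since $K_2^{\nu'}=\Pi_{2\nu'}K_2^{\nu'}$ has norm
$\lesssim1/\nu'$, the definition of $\cN$ gives
\begin{equation}\label{es:left}
\|(\sF_2'+K_2^{\le\nu})^tW_\lambda\Pi_{2\nu}\|_\HS\lesssim\nu\cN .
\end{equation}
Together with $\|K_1^\nu\|\lesssim\cK$, this yields the bound $\nu\cK\cN$.

For the other bound, use the equation for $S_1$ to write
\[
K_1^\nu=-\sm(D)V\sF_1+\sm(D)V\,\Gamma S_1 .
\]
By \eqref{es:left} and \eqref{es:m}, the second term contributes $\lesssim\cK\cN$. The first term, paired with
$K_2^{\le\nu}=\Pi_{2\nu}K_2^{\le\nu}$, contributes $\lesssim\cK\cN$ by \eqref{es:born1}. What remains is
$\cA[W_\lambda,V]$, multiplied on both sides by bounded matrices. If $\lambda>\tau$, apply
\eqref{es:born2} with $s=t$. If $\lambda\le\tau$, insert \eqref{id:V} and write
$\xi_1-\eta=k-(\xi-\xi_1)$ to obtain
\[
\cA[W_\lambda,V]=\frac1\tau\cA[W_\lambda,U_0]
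+\sum_{l=1}^3\Big(\frac{ik_l}\tau\cA[W_\lambda,U_l]-\frac1\tau\cA[\partial_lW_\lambda,U_l]\Big).
\]
Apply \eqref{es:born2} with $s=1/2$ to the terms containing $k_l/\tau$, and with $s=t$ to the
others. Since $\cN_\nu(\partial_lW_\lambda)\le\lambda\cN$, we get
$[\cA[W_\lambda,V]]_t\lesssim(\nu^{-1/2}+\lambda\tau^{-1}\nu^{-t})\cN$.
\end{proof}

We average with the norm $\avg{f}=\big(\E_\theta(\E_r|f|)^2\big)^{1/2}$.

\begin{proposition}\label{pr:remainder}
Let $\mathsf w_\lambda=(\lambda/\tau)^{2t}$ for $\lambda\le\tau$, and
$\mathsf w_\lambda=(\tau/\lambda)^{t/2}$ for $\lambda>\tau$. Then
\[
\avg{\mathcal E}\lesssim\varepsilon_\tau^{t/6}\sum_\lambda\mathsf w_\lambda\,y_\lambda .
\]
\end{proposition}

\begin{proof}
Fix $\lambda$ and $\nu$. Write $\cN=\cN_\nu(W_\lambda)$, $y=(1+\log\nu)y_\lambda$ and
\[
\epsilon=\min\{\varepsilon_\tau,(\lambda_*/\tau)^{1/2}\}\in[\tau^{-1/2},1].
\]
Lemma~\ref{le:averages} gives $\avg{\cN}\lesssim y$. By Cauchy--Schwarz in $r$,
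$\avg{\cN h_L}\le(\E_\theta\,n^2\bar h_L^2)^{1/2}$. We bound one factor by its supremum and
the other by its mean square, in either order. For $L\le\tau$ this gives
\[
\avg{\cN\cK}\lesssim y\,\Big(L^{-1}+L^2\min\big\{\varepsilon_\tau,(\lambda_*/(\tau\nu))^{1/2}\big\}\Big).
\]
The choice $L\approx\epsilon^{-1/3}$ yields $\avg{\cN\cK}\lesssim y\epsilon^{1/3}$. If
$\nu\le\tau^6$, the choice $L\approx\nu^{1/6}$ yields $\avg{\cN\cK}\lesssim y\nu^{-1/6}$. The latter bound
also holds for $\nu>\tau^6$, since $\cK\le1$ and $\sup n\lesssim y(\tau/\nu)^{1/2}$. So
the $(\lambda,\nu)$ term of $\mathcal E$ has average at most a constant times
\begin{equation}\label{es:term}
y\min\Big\{\nu\epsilon^{1/3},\ \nu^{-1/6}+\frac{\lambda_*}\tau\nu^{-t}\Big\}.
\end{equation}
Taking geometric means, with weights $1/8$ and $t/2$ on the first entry, we bound the minimum by
\[
\epsilon^{1/24}\nu^{-1/48}+\epsilon^{t/6}(\lambda_*/\tau)^{1-t/2}\nu^{-t(1-t)/2}.
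\]
Now $\epsilon^{1/24}\le\varepsilon_\tau^{1/48}(\lambda_*/\tau)^{1/96}$ and $2t<1/96$. Hence the sum
over $\nu$ is $\lesssim\varepsilon_\tau^{t/6}(\lambda_*/\tau)^{2t}y_\lambda$, which suffices for
$\lambda\le16\tau$. For $\lambda>16\tau$, only $\nu\ge\lambda/32$ contributes, by
Lemma~\ref{le:averages}. Then the sum of \eqref{es:term} is
$\lesssim\lambda^{-t/2}y_\lambda\le\varepsilon_\tau^t(\tau/\lambda)^{t/2}y_\lambda$.
\end{proof}

\subsection{Proof of the estimate}

The unknown is
\[
\ell=(\varphi,\psi)=(\alpha_1-\alpha_2,\ \beta_1-\beta_2),\qquad\ell_\lambda=\|P_\lambda\ell\| .
\]
For each $\tau$ define
\[
Y(\tau)=\Big(\sum_{\lambda\le\tau}\lambda^{2+2t}\ell_\lambda^2\Big)^{1/2},\qquad
\cT(\tau)=\sum_{\lambda>\tau}\Big(\frac\tau\lambda\Big)^{t/2}\ell_\lambda .
\]

\begin{proposition}\label{pr:onescale}
If $\varepsilon_*$ is small enough, then at every good scale
\[
\tau^{-1-t}Y(\tau)\lesssim\varepsilon_\tau^{t/6}\,\cT(\tau)+\tau^{-t}\|P_{>\tau}\ell\|+e^{C\tau}\delta .
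\]
\end{proposition}

\begin{proof}
Write $Y=Y(\tau)$, $\cT=\cT(\tau)$, $D=\tau\|P_{>\tau}\ell\|$ and
$X=(\sum_\lambda\lambda_*^2\ell_\lambda^2)^{1/2}$. By Plancherel's theorem,
\begin{equation}\label{es:XY}
X\approx\|\ell^\flat\|_{H^1}+\tau\|\ell^\sharp\|,\qquad X\le Y+D,\qquad
\tau\|\ell^\sharp\|\lesssim\tau^{-t}Y+D .
\end{equation}

\emph{Step 1: the structure of $\cW$.} Lemma~\ref{le:potentials}(i) gives
\[
Q_1-Q_2=\begin{pmatrix}\Delta\varphi^\flat&0\\0&2\nabla^2\psi^\flat-\Delta\psi^\flat I_3\end{pmatrix}+Q',
\qquad|Q'|\lesssim|\ell^\flat|+|\nabla\ell^\flat| .
\]
The diagonal blocks of $Q'$ are $v_1$ and $v_2I_3$, where
\[
v_1=a_1\cdot a_1-a_2\cdot a_2-\kappa_1^2+\kappa_2^2,\qquad
v_2=b_1\cdot b_1-b_2\cdot b_2-\kappa_1^2+\kappa_2^2 .
\]
Put $v=(v_1,v_2)$. By \eqref{es:moll},
$e^{2\alpha_1^\sharp}-e^{2\alpha_2^\sharp}=2\varphi^\sharp+O(\tau^{-1}|\varphi^\sharp|)$, and similarly for
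$\beta$. In $\se\cdot\se'$ and $\sh\cdot\sh'$, only the terms $\nabla u\cdot\nabla u'$ and
$\curl A\cdot\curl A'$ contain two derivatives. Consequently
\[
\cW(Z,Z')=\int Z\cdot(Q_1-Q_2)Z'+2\varphi^\sharp\nabla u\cdot\nabla u'
-2\psi^\sharp\,\curl A\cdot\curl A'+\DD Z'\cdot W'\DD Z ,
\]
where
\[
|W'|\lesssim\tau|\ell^\sharp|+\tau\big(|\alpha_2^\sharp|+|\beta_2^\sharp|\big)\big(|\ell^\flat|+|\nabla\ell^\flat|\big).
\]
In particular $\|Q'\|+\|W'\|\lesssim X$, and
\begin{equation}\label{es:Wlambda}
\|W_\lambda\|\lesssim\lambda_*^2\ell_\lambda+X .
\end{equation}
By \eqref{es:moll} and \eqref{es:eps},
$\tau\|\alpha_2^\sharp\|_{L^6}+\tau\|\beta_2^\sharp\|_{L^6}\lesssim\varepsilon_\tau^{1/3}$. Hence
\begin{equation}\label{es:W'}
\|W'\|_{L^{3/2}}\lesssim\tau\|\ell^\sharp\|+\varepsilon_\tau^{1/3}X .
\end{equation}

\emph{Step 2: the leading terms.} Let $0<|k|\le\tau$, and put
\[
\Psi=|\widehat{W'}|+|\widehat{\ell^\sharp}|+\tau^{-1}\big(|\widehat{Q'}|+|\widehat{\nabla\ell^\flat}|\big).
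\]
First take $z_j=(1,-i\omega\bar\zeta_j/|\zeta_j|^2)$, which satisfies \eqref{eq:polar}. Its vector part is
$O(\tau^{-1})$, and $2\zeta_1\cdot\zeta_2=2\omega^2-|k|^2$. Therefore
\[
\cW(Z_1^0,Z_2^0)=-|k|^2\hat\varphi(k)+\hat v_1(k)+O(\Psi(k)).
\]
Next let $\mathbf n=\theta-i(\xi+\eta)/|\xi+\eta|$. Then $\mathbf n\cdot\mathbf n=\mathbf n\cdot k=0$ and
$|\mathbf n\cdot\zeta_j|=\varrho+|\xi+\eta|/2\gtrsim\tau$. So there are bounded numbers $c_j$ such that
$A_j=k/|k|+c_j\mathbf n$ satisfies $\zeta_j\cdot A_j=0$. We have
\[
A_1\cdot A_2=1,\qquad k\cdot A_j=|k|,\qquad(\zeta_1\times A_1)\cdot(\zeta_2\times A_2)=\omega^2+|k|^2/2 .
\]
The choice $z_j=(0,A_j)$ thus gives
\[
\cW(Z_1^0,Z_2^0)=-|k|^2\hat\psi(k)+\hat v_2(k)+O(\Psi(k)).
\]
By \eqref{es:free}, for a suitable constant $C$ the function
$\Phi=\big(|(\Delta\ell+v)^\wedge|-C\Psi\big)_+$ satisfies
\[
\Phi(\xi-\eta)\lesssim|\cR[W](\xi,\eta)|+e^{C\tau}\delta
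\]
whenever $(\theta,r)$ is regular and $0<|\xi-\eta|\le\tau$.

\emph{Step 3: averaging.} For regular $(\theta,r)$, Lemma~\ref{le:pointwise} and \eqref{id:jac} give
\[
\Big(\int_{k\in\theta^\perp,\ |k|\le\tau}\Big(\frac{|k|}\tau\Big)^{2t-1}\Phi^2\,dk\Big)^{1/2}
\lesssim\mathcal E(\theta,r)+e^{C\tau}\delta .
\]
The left side does not depend on $r$, and at least half of the values of $r$ are regular. So we
may replace $\mathcal E$ by $2\E_r\mathcal E$, and the inequality then holds for every $\theta$. Square it
and average in $\theta$, using $\E_\theta\int_{\theta^\perp}f=\int_{\R^3}f/(2|k|)$.
Proposition~\ref{pr:remainder} and \eqref{es:Wlambda} give
\begin{align*}
\big\||k|^{t-1}\Phi\big\|_{L^2(|k|\le\tau)}
&\lesssim\varepsilon_\tau^{t/6}\,\tau^t\sum_\lambda\mathsf w_\lambda\big(\lambda_*\ell_\lambda+X/\lambda_*\big)+e^{C\tau}\delta\\
&\lesssim\varepsilon_\tau^{t/6}\big(Y+\tau^{1+t}\cT+X\big)+e^{C\tau}\delta .
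\end{align*}
In the last line we used Cauchy--Schwarz and
$\tau^t\mathsf w_\lambda\lambda=(\lambda/\tau)^t\lambda^{1+t}$ for $\lambda\le\tau$.

If $f$ is supported in $B$, then $\||k|^{t-1}\hat f\|\lesssim\|f\|_{L^{3/2}}$. This follows from the
$L^1$ bound on $|k|\le1$, and from the Hausdorff--Young and H\"older inequalities on $|k|>1$. So by \eqref{es:W'},
$\||k|^{t-1}\Psi\|\lesssim\tau\|\ell^\sharp\|+\varepsilon_\tau^{1/3}X$. Using \eqref{es:XY} and
$\tau^{-t}\le\varepsilon_\tau^{2t}$, we conclude that
\begin{equation}\label{es:M}
\mathcal M:=\big\||k|^{t-1}(\Delta\ell+v)^\wedge\big\|_{L^2(|k|\le\tau)}
\lesssim\varepsilon_\tau^{t/6}\big(Y+\tau^{1+t}\cT\big)+D+e^{C\tau}\delta .
\end{equation}

\emph{Step 4: removing $v$.} Since $|v|\lesssim|\ell^\flat|+|\nabla\ell^\flat|$,
Lemma~\ref{le:carleman} applies to $\ell^\flat$. Splitting the frequencies at $|k|=\tau$, we get
\[
\|\ell^\flat\|_{H^1}\lesssim\|\Delta\ell^\flat+v\|_{H^{-1}}
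\lesssim\big(\mathcal M+\tau\|\ell^\sharp\|\big)+\big(D+\tau^{-1}X\big).
\]
By \eqref{es:XY}, this implies $X\lesssim\mathcal M+\tau^{-t}Y+D$. On the other hand,
$Y\lesssim\mathcal M+\|v\|+\|\ell\|\lesssim\mathcal M+X$. Combining these with \eqref{es:M}, we obtain
\[
Y\lesssim\varepsilon_\tau^{t/6}\big(Y+\tau^{1+t}\cT\big)+D+e^{C\tau}\delta .
\]
For small $\varepsilon_*$ the term in $Y$ on the right can be absorbed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The boundary estimate is Proposition~\ref{pr:boundary}. For \eqref{es:main} we may assume that $T$ is
dyadic. Set
\[
\cF(\tau)=\tau^{-1-t}Y(\tau)+\cT(\tau).
\]
Then $\ell_\tau\le\tau^{-1-t}Y(\tau)$, and so
\[
\cT(\tau)=2^{-t/2}\big(\ell_{2\tau}+\cT(2\tau)\big)\le2^{-t/2}\cF(2\tau).
\]
Since $Y$ is nondecreasing, $\cF(\tau)\le5\cF(2\tau)$ at every scale. At a good scale,
Proposition~\ref{pr:onescale} gives
\[
\cF(\tau)\le(1+C\varepsilon_*^{t/6})\,2^{-t/2}\cF(2\tau)+C\tau^{-t}\|P_{>\tau}\ell\|+Ce^{C\tau}\delta .
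\]
We now fix $\varepsilon_*$ so small that the coefficient of $\cF(2\tau)$ is at most $2^{-t/4}$. The
number of scales that are not good is then bounded in terms of $\Omega,\omega,M$. Hence
a product of $l$ consecutive coefficients is $\lesssim2^{-lt/4}$. Iterating up to $T$, we obtain
\begin{equation}\label{es:iterate}
\cF(\tau)\lesssim(\tau/T)^{t/4}\cF(T)+\tau^{-t}\|P_{>\tau}\ell\|+e^{CT}\delta,\qquad\tau\le T .
\end{equation}
Let $\Theta=\|\min(1,\langle k\rangle/T)\hat\ell\,\|$, so that
$\cF(T)+\|P_{>T}\ell\|\lesssim\Theta$. For dyadic $\tau_0\le T$, summing \eqref{es:iterate} gives
\[
\|P_{>\tau_0}\ell\|\le\sum_{\tau_0<\tau\le T}\cF(\tau)+\|P_{>T}\ell\|
\lesssim\Theta+\tau_0^{-t}\|P_{>\tau_0}\ell\|+e^{CT}\delta ,
\]
with constants independent of $\tau_0$. Fix $\tau_0$ large enough to absorb the middle term.
Since $\|P_{\le\tau_0}\ell\|\le\tau_0^{1+t}\cF(\tau_0)$, one more use of \eqref{es:iterate} yields
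\begin{equation}\label{es:lowhigh}
\|\ell\|\lesssim\Theta+e^{CT}\delta .
\end{equation}
For $T<\tau_0$ this inequality is trivial.

It remains to return to $w$. We have
$\varphi=(\gamma_1-\gamma_2)\int_0^1\big(2\gamma_2+2s(\gamma_1-\gamma_2)\big)^{-1}ds$. The integral is a bounded
Lipschitz function with real part $\gtrsim1$, and the same holds for $\psi$. So $|\ell|\approx|w|$, and
$\|\ell\|_{H^s(\Omega)}\lesssim\|w\|_{H^s(\Omega)}$ for $s=\min(m,1/4)$. Split
$\ell=\mathbf 1_\Omega\ell+\mathbf 1_{\R^3\setminus\Omega}\ell$. By the boundedness of extension by zero
and \eqref{es:outside}, we have $\Theta\lesssim T^{-s}\|w\|_{H^s(\Omega)}+\delta$. Here and below the constants may
depend on $m$. Thus \eqref{es:lowhigh} and \eqref{es:interp} give
\[
\|w\|_{L^2(\Omega)}\lesssim\|w\|_{L^2(\Omega)}^{1-s/m}\big(T^{-m}\|w\|_{H^m(\Omega)}\big)^{s/m}+e^{CT}\delta ,
\]
and Young's inequality completes the proof.
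\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:log}]
If $\delta=0$, let $T\to\infty$ in \eqref{es:main}. Otherwise take $T=|\log\delta|/(2C)$; when this number is less than
$1$ there is nothing to prove. We get $\|w\|_{L^2(\Omega)}\lesssim|\log\delta|^{-m}$, and
\eqref{es:interp} gives the estimate in $H^s$. Admissibility alone bounds $w$ in
$H^1(\Omega)$, so the first estimate is the case $m=1$, $s=0$.
\end{proof}

\section{Optimality of the exponent}\label{sec:optimal}

\begin{proof}[Proof of Theorem~\ref{th:optimal}]
Constants may depend on $m$ and $s$. Choose coordinates so that $\Omega$ contains the closure of
$B_3$, where $B_l=\{|x|<l\rho\}$ for some $\rho>0$. Let $\vartheta$ be the angle about the $x_3$-axis. Take a nonzero
axisymmetric $\chi\in C_c^\infty(B_1)$ that vanishes near the axis, and put
\[
\gamma_n=\gamma_0+w_n,\qquad w_n=n^{-m}\chi\,e^{in\vartheta},\qquad n\ge1.
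\]
If $\chi$ is small enough, then $\|w_n\|_{H^m}\le1$ and $\|w_n\|_{C^{0,1}}\le1/2$, so the pairs are admissible.
We have $\|w_n\|\approx n^{-m}$. Since $w_n=(in)^{-1}\partial_\vartheta w_n$, also
$\|w_n\|_{H^{-1}}\lesssim n^{-m-1}$. Interpolation gives $\|w_n\|_{H^s(\Omega)}\gtrsim n^{s-m}$.
By Theorem~\ref{th:main}, $\delta_n>0$. It therefore suffices to show that
\begin{equation}\label{es:exp}
\|\Lambda_n-\Lambda_0\|\lesssim e^{-cn}.
\end{equation}
Since $\operatorname{Im}\gamma_n\ge1/2$, the forms $\int|\curl E|^2-\omega^2\gamma_n|E|^2$ are uniformly
coercive in modulus on $H(\mathrm{curl})$, both on $\Omega$ and on $B_3$. So the admittance maps exist, and the
boundary value problems below have uniformly bounded solution operators.

Let $O_\vartheta$ be the rotation about the axis. A field $F$ has \emph{mode} $l\in\mathbb Z$ if
$O_\vartheta^{-1}F(O_\vartheta x)=e^{il\vartheta}F(x)$ for all $\vartheta$. Multiplication by $w_n$ raises the mode
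by $n$. Suppose that $\curl\curl F=\omega^2\gamma_0F$ in a ball or spherical shell $U$ centred at the origin, and
let $U'\Subset U$ be a smaller one. Then $(\Delta+\omega^2\gamma_0)F=0$. By interior analytic estimates, the map
$\vartheta\mapsto O_\vartheta^{-1}F(O_\vartheta\,\cdot)\in H^2(U')$ extends holomorphically to a fixed
strip, where its norm is $\lesssim\|F\|_{L^2(U)}$. Hence the part of $F$ with modes $|l|\ge n/2$ satisfies
\begin{equation}\label{es:modes}
\|F_{|l|\ge n/2}\|_{H^2(U')}\lesssim e^{-cn}\|F\|_{L^2(U)} .
\end{equation}

Let $E$ solve $\curl\curl E=\omega^2\gamma_0E$ in $\Omega$, with $\|N\times E\|_{TH(\bou)}=1$. Let
$\mathcal G$ be the inverse of $\curl\curl-\omega^2\gamma_0$ in $B_3$ with zero tangential trace. It
preserves modes. For small $\chi$ the series
\[
F=\sum_{j\ge1}(\omega^2\mathcal Gw_n)^jE
\]
converges in $H(B_3;\mathrm{curl})$, and $E+F$ solves the equation with coefficient $\gamma_n$ in $B_3$.

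In $B_3$ write $E=E^-+E^+$, where $E^-$ has modes $l\le-n/2$ and $E^+$ has modes $l>-n/2$. Split $F=F^-+F^+$ accordingly. By
\eqref{es:modes}, $E^-$ is $O(e^{-cn})$ in $L^2(B_1)$, so $F^-$ is $O(e^{-cn})$ in $L^2(B_3)$. The field $F^+$
is bounded in $L^2(B_3)$ and has only modes $l>n/2$. Both $F^\pm$ solve the equation with coefficient $\gamma_0$ in
$B_3\setminus\overline{B_1}$. By interior regularity for $F^-$ and \eqref{es:modes} for $F^+$, the field
$F$ is $O(e^{-cn})$ in $H^2(B_2\setminus\overline{B_{3/2}})$.

Take $\chi'\in C_c^\infty(B_2)$ equal to $1$ on $B_{3/2}$. The field $E+\chi'F$ agrees with $E$ near
$\bou$, and it solves the equation with coefficient $\gamma_n$ in $\Omega$ up to an $L^2$ error $O(e^{-cn})$. Remove this
error by adding a field with zero tangential trace. The correction and its curl are $O(e^{-cn})$ in
$H(\Omega;\mathrm{curl})$, so $N\times H$ changes by $O(e^{-cn})$ in $TH(\bou)$. This proves \eqref{es:exp}.
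\end{proof}

\appendix
\section{Appendix}

\subsection{Correction of approximate solutions}

\begin{lemma}\label{le:closed}
For an admissible pair, let $\mathbf M(E,H)=(\curl E-i\omega\mu H,\ \curl H+i\omega\gamma E)$, acting from
$H(\Omega;\mathrm{curl})^2$ to $L^2(\Omega)$. There is a constant $C$, which may depend on the pair, such that
$\dist(\mathbf u,\ker\mathbf M)\le C\|\mathbf M\mathbf u\|_{L^2(\Omega)}$ for all $\mathbf u$.
\end{lemma}

\begin{proof}
By the open mapping theorem it suffices to show that the range has finite codimension, since it is then closed.
Place $\Omega$ in a flat torus, extending the coefficients by $1$ and the sources by $0$. Eliminating $H$
leads to the form $\int\mu^{-1}\curl E\cdot\curl\bar F-\omega^2\gamma E\cdot\bar F$ on periodic
$H(\mathrm{curl})$ fields. Write $E=E'+\nabla f$ with $\nabla\cdot E'=0$, and take $F=E'-\nabla f$.
The map $E\mapsto F$ is an isomorphism, and the real part of the form is at least
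$c\|E\|_{H(\mathrm{curl})}^2-C\|E'\|_{L^2}^2$. The map $E\mapsto E'$ is compact into $L^2$ by Rellich's
theorem. So the periodic problem is Fredholm, and it is solvable under finitely many linear conditions on the
sources. Restrict the solutions to $\Omega$.
\end{proof}

\subsection{The truncated Faddeev kernel}

\begin{lemma}\label{le:faddeev}
For $\tau\ge2\omega$ and $|\iota|\le2$ we have
$|\partial^\iota\widehat{\chi_0G}|\lesssim d^{-1-|\iota|}(\tau+d)^{-1}$. Consequently \eqref{es:Gamma} holds.
\end{lemma}

\begin{proof}
We have $|p|\approx\dist(\cdot,\Sigma)(\tau+\dist(\cdot,\Sigma))$, $|\nabla p|\lesssim\tau+d$ and
$|\nabla^2p|\lesssim1$. Since $\Sigma$ is a curve, the integral of $1/|p|$ over any unit ball is
$\lesssim1/\tau$. As $\widehat{\chi_0G}=c\,\hat\chi_0*(1/p)$ and $\hat\chi_0$ is a Schwartz function, the
claim follows where $d(\xi)\le4$.

If $d=d(\xi)>4$, split the convolution with a smooth cutoff to the ball of radius $d/4$ about $\xi$. In that
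ball $|\partial^\iota(1/p)|\lesssim d^{-1-|\iota|}(\tau+d)^{-1}$, and we let the derivatives fall on
$1/p$ and on the cutoff. In the other part we let them fall on $\hat\chi_0$, and obtain $O(\tau^{-1}d^{-10})$, which is enough.
Finally, the symbols of $\tilde\DD$ and $\tilde\DD^2$ are $O(1+d/\tau)$ and $O((1+d/\tau)^2)$, and the first
is affine with gradient $O(1/\tau)$. This gives \eqref{es:Gamma}.
\end{proof}

\subsection{A consequence of the Carleman estimate}

\begin{lemma}\label{le:carleman}
If $f\in C_c^\infty(B;\C^2)$ and $|v|\lesssim|f|+|\nabla f|$, then
$\|f\|_{H^1}\lesssim\|\Delta f+v\|_{H^{-1}}$.
\end{lemma}

\begin{proof}
Let $B'\Supset B$ be a fixed ball, and let $\phi=|x-x_0|^2/2$ with $x_0\notin\overline{B'}$. The classical Carleman
estimate (see \cite{I} and \cite[Section 2.2]{C}) states that, for $g\in H^2$ compactly supported in $B'$ and small $h>0$,
\[
h\|e^{\phi/h}g\|^2+h^3\|e^{\phi/h}\nabla g\|^2\le Ch^4\|e^{\phi/h}\Delta g\|^2 .
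\]
Let $F=\Delta f+v$ and $f'=\chi(\Delta-1)^{-1}F$, where $\chi\in C_c^\infty(B')$ equals $1$ on $B$. Since
$\chi F=F$, we have $\|f'\|_{H^1}+\|\Delta f'-F\|\lesssim\|F\|_{H^{-1}}$. The function $g=f-f'$ satisfies
\[
|\Delta g|\lesssim|g|+|\nabla g|+|f'|+|\nabla f'|+|\Delta f'-F| .
\]
Fixing $h$ small enough to absorb the first two terms, we get $\|g\|_{H^1}\lesssim\|F\|_{H^{-1}}$.
\end{proof}

\end{document}
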